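\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\law}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\fin}{\hfill\rule{0.2cm}{0.2cm}\par\medskip}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{dem}{\noindent{\bf Proof. }}{\fin}

\begin{document}
\title{\bf Testing for parameter constancy in causal time series\\ up to the memory--moment frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\noindent\textbf{Abstract} : Consider a causal model, such as AR($\infty$) or ARCH($\infty$), whose Lipschitz coefficients are $O(j^{-\ell})$ and which has a stationary solution of order $r$. The known Brownian bridge limits of change-point statistics in this class require $\ell>3/2$, $r=4$ and an interior parameter. We construct a self-weighted statistic which has the same limit for all $\ell>1$ with $r=2$ in the general case, and for all $\ell>\max(1,1/2+2/r)$, $r\geq2$, in the ARCH-type case. The parameter may lie on the boundary. The test has exact asymptotic level and is consistent against any fixed number of changes. For regular innovations it detects changes of size $n^{-1/2}$. The exponent $1/2+2/r$ is optimal: below it, there are ARCH($\infty$) models in which no test has nontrivial power against changes of that size.

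\section{Introduction}

Tests for a change in the parameter of a time series usually compare estimators computed on subsamples, as in Lee {\it et al.} \cite{Lee}, or cumulate scores, as in Berkes {\it et al.} \cite{BHK}. When the model has infinite memory, both methods must deal with the unobserved past. Its influence grows when the memory decays slowly and when the tails are heavy. This paper determines how much of each can be allowed.

Let $(\xi_t)_{t\in\Z}$ be iid with mean $0$ and variance $1$, let $\Theta\subset\R^d$ be compact, and put $Z_t=(X_{t-1},X_{t-2},\ldots)$.

\medskip
{\bf Class ${\cal M}_T(M_\theta,f_\theta)$:} {\it the processes $X$ such that}
\begin{equation}\label{model}
X_t=M_\theta(Z_t)\,\xi_t+f_\theta(Z_t),\qquad t\in T.
\end{equation}
Only $X_1,\ldots,X_n$ are observed. The hypotheses are the following.

\medskip
\noindent $H_0$ : $X$ is the stationary solution of (\ref{model}) for some $\theta_0\in\Theta$.\\
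$H_1$ : there are $0=\tau_0<\cdots<\tau_K=1$ and $\theta_1,\ldots,\theta_K\in\Theta$, not all equal, such that $X$ is the stationary solution for $\theta_1$ up to time $[n\tau_1]$ and follows (\ref{model}) with $\theta_j$ for $[n\tau_{j-1}]<t\le[n\tau_j]$.

\medskip
Suppose that the Lipschitz coefficients of the model are $O(j^{-\ell})$. Kengne \cite{K} proved that two statistics built from the Gaussian quasi-maximum likelihood estimator (QMLE) converge under $H_0$ to $\sup_\tau\|W_d(\tau)\|^2$, with $W_d$ a $d$-dimensional Brownian bridge, and that their maximum $\widehat Q_n$ diverges under one change. He assumed $\ell>2$, two derivatives in $\theta$, and $\theta_0$ in the interior of the fourth-order stationarity set $\Theta(4)$. Diop and Kengne \cite{DK1,DK2} obtained tests for one change and for an epidemic change with $\ell>3/2$, still for an interior point of $\Theta$ lying in $\Theta(4)$. To our knowledge these are the best conditions available for this class.

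The value $3/2$ also appears in Robinson and Zaffaroni \cite{RZ}, who trace it to the bias caused by setting the unobserved past to zero. Bardet {\it et al.} \cite{BBD} state asymptotic normality of the Laplacian QMLE for symmetric innovations with two moments and $\ell>1$. They give no test and keep the zero initial values, whose effect on $\widehat Q_n$ is shown in Remark \ref{fail}. Robust score tests have been studied for GARCH models, whose memory decays geometrically; see Song and Kang \cite{SK}.

We obtain the same limit, for a new statistic $\widetilde Q_n$ and $\theta_0\in\Theta(r)$, in the following ranges.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
 & moments & memory & position of $\theta_0$\\ \hline
Kengne \cite{K} & $r=4$ & $\ell>2$ & interior\\
Diop and Kengne \cite{DK1,DK2} & $r=4$ & $\ell>3/2$ & interior\\
Theorem \ref{T1}, general case & $1\le r\le2$ & $\ell>1/2+1/r$ & arbitrary\\
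Theorem \ref{T1}, ARCH-type case & $2\le r\le4$ & $\ell>1/2+2/r$ & arbitrary\\ \hline
\end{tabular}
\end{center}
Theorem \ref{T3} shows that the exponent in the last line cannot be lowered by any test that keeps power at the rate $n^{-1/2}$.

The construction rests on two ideas. First, every score is computed from a window of the same length. The truncation bias is then stationary, and its mean cancels in a cumulative sum. Its fluctuations remain a problem, because bounded functions of heavy-tailed processes can have stable limits even when the coefficients are summable (Surgailis \cite{Su}). Second, we therefore downweight the observations that follow a large shock, for a time that grows as a suitable power of the shock. Predictable weights were used by Ling \cite{Ling} to compensate for missing moments. Here they remove long-range dependence (Lemma \ref{key}).

Section 2 gives the assumptions, examples and the statistic. The results are stated in Section 3 and proved in Section 4.

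\section{Assumptions and test statistics}

\subsection{Assumptions on the class of models}

The two cases of \cite{BW,K} are treated together. Put $\kappa=1$ in the general case, and $\kappa=2$ in the ARCH-type case, where $f_\theta=0$. Write $h_\theta=M_\theta^2$ and
\[
Y_t=X_t^\kappa,\qquad \Psi_\theta=(f_\theta,M_\theta^\kappa),\qquad
\rho(z,z')=\sum_{j\ge1}j^{-\ell}\,|z_j^\kappa-z_j'^{\,\kappa}|.
\]
In both cases $Y_t=f_\theta(Z_t)+M_\theta^\kappa(Z_t)\xi_t^\kappa$. Only sequences with $\rho(z,0)<\infty$ are considered. The symbol $\partial$ denotes the gradient in $\theta$, and $\|\cdot\|_a$ is the $L^a$ norm.

\medskip\noindent{\bf Assumption K($\ell$)} ($\ell>1$): for each $z$ the map $\theta\mapsto\Psi_\theta(z)$ is continuously differentiable, and
\[
\|\Psi_\theta(z)-\Psi_\theta(z')\|+\|\partial\Psi_\theta(z)-\partial\Psi_\theta(z')\|\le C\rho(z,z')\quad\text{for all }\theta\in\Theta .
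\]

For $r\ge\kappa$ with $E|\xi_0|^r<\infty$, let $\Theta(r)$ be the set of $\theta\in\Theta$ for which $F=f_\theta$ and $F=M_\theta^\kappa$ satisfy $|F(z)-F(z')|\le\sum_j\alpha_j(F)|z_j^\kappa-z_j'^{\,\kappa}|$ with
\[
\sum_{j\ge1}b_j<1,\qquad b_j:=\alpha_j(f_\theta)+\|\xi_0\|_r^\kappa\,\alpha_j(M_\theta^\kappa).
\]
These sets decrease with $r$. For $\theta\in\Theta(r)$, equation (\ref{model}) has a stationary ergodic solution which is a function of $(\xi_t,\xi_{t-1},\ldots)$ and has a moment of order $r$ \cite{DW,BW}. By changing one coordinate at a time and using K($\ell$), we may take $b_j\le Cj^{-\ell}$.

\medskip\noindent{\bf Assumption D}: $\inf_{\theta,z}M_\theta(z)>0$.

\noindent{\bf Assumption Id}: if $X$ is the stationary solution for $\theta$, if $\theta'\in\Theta$, and if $\Psi_{\theta'}(Z_0)=\Psi_\theta(Z_0)$ a.s., then $\theta'=\theta$.

\noindent{\bf Assumption Var}: for the stationary solution, the $d$ coordinates of $\partial f_\theta(Z_0)$, or those of $\partial h_\theta(Z_0)$, are linearly independent random variables. Moreover, $\xi_0$ is not supported by two points.

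\medskip
The last requirement only serves to make covariance matrices invertible. Something of this kind is also needed in \cite{K}, since the Gaussian score of an ARCH-type model vanishes when $\xi_0=\pm1$. Memory and moments are linked by
\begin{equation}\label{front}
r\ge\kappa,\qquad \ell>\max\Big(1,\ \frac12+\frac\kappa r\Big).
\end{equation}

\subsection{Examples}
In each example we suppose that D, Id and Var hold.
\begin{enumerate}
\item AR($\infty$) models. Let $X_t=a_0(\theta)+\sum_{j\ge1}a_j(\theta)X_{t-j}+\xi_t$, where the $a_j$ are $C^1$ and $a_j,\partial a_j=O(j^{-\ell})$ uniformly in $\theta$. If $\sum_{j\ge1}|a_j(\theta_0)|<1$, we take $\kappa=1$ and $r=2$. Every $\ell>1$ is allowed.
\item ARCH($\infty$) models. Let $h_\theta(z)=a_0(\theta)+\sum_{j\ge1}a_j(\theta)z_j^2$, with the same decay. Here $\kappa=2$, and $\theta_0\in\Theta(r)$ if $\|\xi_0\|_r^2\sum_{j\ge1}a_j(\theta_0)<1$. Four moments allow every $\ell>1$, and two moments allow $\ell>3/2$. In particular, identified GARCH models are covered as soon as their variance is finite, even if some coefficients are zero.
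\end{enumerate}

\subsection{Test statistics}

Fix $\lambda>0$ and integers $v=v_n$ with $v\to\infty$ and $v/n\to0$. Put $Z_t^{[m]}=(X_{t-1},\ldots,X_{t-m},0,0,\ldots)$ and
\[
e_\theta(x,z)=\frac{x-f_\theta(z)}{M_\theta(z)},\qquad
A_\theta=\frac{(\partial f_\theta,\ \partial M_\theta)}{M_\theta}\in\R^{d\times2},\qquad
\phi(e)=\Big(\frac{e}{\sqrt{1+\lambda e^2}},\ \frac1\lambda-\frac1{\lambda\sqrt{1+\lambda e^2}}\Big)^{\!\top}.
\]
Then $\phi'(e)=(1+\lambda e^2)^{-3/2}(1,e)^\top$. Define
\begin{equation}\label{cB}
c_0=E\phi(\xi_0),\quad \Omega={\rm Cov}\,\phi(\xi_0),\quad J=E[\phi'(\xi_0)(1,\xi_0)],\quad B_0=J(\Omega+\lambda I)^{-1}.
\end{equation}
For $\eta=(\theta,c,B)$ we use a bounded location-scale score, in the spirit of Huber \cite{Hu}:
\[
s(\eta;x,z)=\frac{A_\theta(z)}{1+\lambda\|A_\theta(z)\|}\,B\,\big(\phi(e_\theta(x,z))-c\big).
\]

Let $\widetilde\theta$ be the QMLE from the first $v$ observations, that is, a minimizer over $\Theta$ of $\sum_{t\le v}\widehat q_t(\theta)$, where $\widehat q_t(\theta)=e_\theta(X_t,Z_t^{[t-1]})^2+\log h_\theta(Z_t^{[t-1]})$. Let $\widetilde c,\widetilde B$ be given by (\ref{cB}) with the law of $\xi_0$ replaced by the empirical law of the residuals $e_{\widetilde\theta}(X_t,Z_t^{[t-1]})$, $t\le v$. The vector $\widetilde\eta=(\widetilde\theta,\widetilde c,\widetilde B)$ lies in a fixed compact set $\mathcal E$.

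Put $\gamma=\max\big(1,2/(2\ell-1)\big)$ and $w_j=1/(j\log^3(j+2))$. For $t>2v$ define
\[
\widetilde s_t=s(\widetilde\eta;X_t,Z_t^{[v]}),\qquad
\widehat\chi_t=\exp\Big(-\lambda\sum_{j=1}^{t-v-1}w_j|Y_{t-j}|^\gamma\Big).
\]
With all sums starting at $t=2v+1$, let
\[
\bar s=\frac{\sum_{t\le n}\widehat\chi_t\widetilde s_t}{\sum_{t\le n}\widehat\chi_t},\qquad
C_k=\sum_{t\le k}\widehat\chi_t(\widetilde s_t-\bar s),\qquad
\widehat\Gamma=\frac1n\sum_{t\le n}\widehat\chi_t^2\,\widetilde s_t\widetilde s_t^{\top}.
\]
Finally, with $\widehat Y_t=Y_t\1_{t\ge1}$ and $a_{kt}=\1_{t\le k}-k/n$, let
\[
D_n=\frac1{n^3}\sum_{k,s,t=1}^n a_{ks}a_{kt}\exp\Big(-\frac12\sum_{j\ge0}4^{-j}(\widehat Y_{s-j}-\widehat Y_{t-j})^2\Big).
\]
The test statistic is
\[
\widetilde Q_n=\max_{2v<k\le n}\frac1n\,C_k^\top\widehat\Gamma^{-1}C_k+nD_n^3,
\]
where the first term is set to $0$ if $\widehat\Gamma$ is singular.

\begin{rem}\rm
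The statistic uses $\ell$, which is known from the model, but not $r$. The term $nD_n^3$ is negligible under $H_0$. It protects against distant alternatives under which the mean score happens to vanish. This is the power enhancement device of Fan {\it et al.} \cite{FLY}, applied to a characteristic function statistic of the type studied by Hu\v skov\'a and Meintanis \cite{HM}.
\end{rem}

\section{Asymptotic results}

\subsection{Asymptotics under the null hypothesis}

\begin{Theo}\label{T1}
Assume {\bf D}, {\bf Id}, {\bf Var}, {\bf K}$(\ell)$ and (\ref{front}). Under $H_0$, for every $\theta_0\in\Theta(r)$,
\[
\widetilde Q_n\law\sup_{0\le\tau\le1}\|W_d(\tau)\|^2 .
\]
\end{Theo}

\begin{cor}
Let $c_\alpha$ be the $(1-\alpha)$-quantile of this limit. Under the same assumptions, $P(\widetilde Q_n>c_\alpha)\to\alpha$.
\end{cor}

\begin{rem}\label{fail}\rm
The statistic $\widehat Q_n$ of \cite{K} cannot be used in this range. Take $X_t=\theta+b\sum_j j^{-\ell}X_{t-j}+\xi_t$ with Gaussian noise, $1<\ell<3/2$, $0<b\sum_j j^{-\ell}<1$, $\Theta=[1,3]$ and $\theta_0=2$. The QMLE on a segment is the average of $\theta_0+\xi_t+R_t$, projected on $\Theta$, where $R_t=b\sum_{j\ge t}j^{-\ell}X_{t-j}$. The mean of $R_t$ is equivalent to a positive multiple of $t^{1-\ell}$. Its standard deviation is $O(t^{1/2-\ell})$, as $X$ has a bounded spectral density. So the estimators on the first half and on the whole sample differ by $(a+o_P(1))n^{1-\ell}$ with $a>0$. The normalizing factor of \cite{K} tends to $1$. Hence $\widehat Q_n$ grows at least like $n^{3-2\ell}$ under $H_0$.
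\end{rem}

\subsection{Asymptotics under the alternatives}

For the stationary solution with parameter $\theta_0$, put $\eta_0=(\theta_0,c_0,B_0)$, $A=A_{\theta_0}(Z_0)$ and
\[
\chi_t=\exp\Big(-\lambda\sum_{j\ge1}w_j|Y_{t-j}|^\gamma\Big),\quad
\Gamma=E\frac{\chi_0^2\,AB_0\Omega B_0^\top A^\top}{(1+\lambda\|A\|)^2},\quad
H=E\frac{\chi_0\,AB_0JA^\top}{1+\lambda\|A\|}.
\]
Under (\ref{front}) we have $\kappa\gamma\le r$, so $\chi_0>0$ a.s. The matrix $J$ is symmetric and positive definite. So is $\Omega$, because $\phi$ maps $\R$ injectively into an ellipse, which has no three collinear points. By Var, $\Gamma$ and $H$ are therefore positive definite.

For $\tau^*\in(0,1)$ and $\delta\in\R^d$, let $H_1^{(loc)}$ denote one change, from $\theta_0$ to $\theta_0+\delta/\sqrt n$, at time $[n\tau^*]$.

\medskip\noindent{\bf Assumption R}: $\xi_0$ has a positive, absolutely continuous density $g$ with $\int(1+x^2)g'^2/g<\infty$. For some $\epsilon>0$ the segment $S=[\theta_0,\theta_0+\epsilon\delta]$ lies in $\Theta$, and $E\sup_{\theta\in S}\|A_\theta(Z_0)\|^2<\infty$ under $H_0$.

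\medskip
The last condition holds automatically if $r\ge2\kappa$.

\begin{Theo}\label{T2}
Assume {\bf D}, {\bf Id}, {\bf Var}, {\bf K}$(\ell)$ and (\ref{front}).
\begin{enumerate}
\item[(i)] Under $H_1$ with $\theta_1,\ldots,\theta_K\in\Theta(r)$, $\widetilde Q_n\to\infty$ in probability.
\item[(ii)] Under $H_1^{(loc)}$ with $\theta_0\in\Theta(r)$ and {\bf R},
\[
\widetilde Q_n\law\sup_{0\le\tau\le1}\big\|W_d(\tau)-(\tau\wedge\tau^*-\tau\tau^*)\,\Gamma^{-1/2}H\delta\big\|^2 .
\]
In particular, the limiting power tends to $1$ as $\|\delta\|\to\infty$.
\end{enumerate}
\end{Theo}

\begin{rem}\rm
For small $\lambda$, the wider validity costs arbitrarily little in the setting of \cite{K}. Suppose $\theta_0\in\Theta(4)$, and put $\phi_0=(\xi_0,(\xi_0^2-1)/2)^\top$ and $\Omega_0={\rm Cov}\,\phi_0$. By dominated convergence, $H\Gamma^{-1}H\to E[A\Omega_0^{-1}A^\top]$ as $\lambda\to0$. The Gaussian score $2A\,{\rm diag}(1,2)\phi_0$ has covariance $G$, and its covariance with $A\Omega_0^{-1}\phi_0$ is $F$, where $F,G$ are the matrices of \cite{K}. By the Cauchy--Schwarz inequality, the limit dominates $FG^{-1}F$, the matrix through which $\widehat Q_n$ measures a change.
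\end{rem}

\subsection{Optimality of the exponent}

Let $\xi_0$ have the Student law with $\nu>2$ degrees of freedom, scaled to unit variance, and consider
\begin{equation}\label{arch}
X_t=\sqrt{h_t}\,\xi_t,\qquad h_t=\theta+b\sum_{j\ge1}j^{-\ell}X_{t-j}^2,\qquad \Theta=[1,3],\quad 0<b\sum_{j\ge1}j^{-\ell}<1 .
\end{equation}
For a bounded piecewise continuous $\vartheta:[0,1]\to\R$, let $P_n^\vartheta$ be the law of $(X_1,\ldots,X_n)$ when $X$ is stationary with $\theta=2$ up to time $0$, and $\theta=2+\vartheta(t/n)/\sqrt n$ at the times $1\le t\le n$.

\begin{Theo}\label{T3}
If $1<\ell<1/2+2/\nu$, then the total variation distance $\dtv(P_n^\vartheta,P_n^0)$ tends to $0$ for every $\vartheta$. Hence, for any sequence of tests, the power against $P_n^\vartheta$ minus the size tends to $0$.
\end{Theo}

Given $r\ge2$ and $1<\ell<1/2+2/r$, choose $\nu>r$ close to $r$ and $b$ small. Then Theorem \ref{T3} applies, although model (\ref{arch}) satisfies D, Id, Var, K($\ell$), R and $\Theta(r)=\Theta$. So no test can then have both the level and the local power given by Theorems \ref{T1} and \ref{T2}. The equality case $\ell=1/2+2/r$ is left open. We also make no optimality claim for the general case with $r<2$.

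\section{Proofs of the main results}

Put $p=\min(r/\kappa,2)$. By (\ref{front}),
\[
1/p-\ell<-1/2,\qquad 1\le\gamma\le p,\qquad \gamma<p\ \text{ if }\ \ell\le3/2 .
\]
Let $\F_t=\sigma(\xi_s,s\le t)$ and $\pi_k=(1+k)^{-\ell}$ for $k\ge0$. Splitting a convolution at its midpoint gives $\pi*\pi\le C\pi$ and $w*\pi\le Cw$. The constant $C$ may change from line to line.

\subsection{Some preliminary results}

In this subsection the assumptions of Theorem \ref{T1} hold. We use couplings as in Wu \cite{Wu}. Let $X^{(s)}$ be the solution obtained by replacing $\xi_s$ with an independent copy, and let $E_s^*$ be the expectation given $\F_s$ and this copy. Let $X'$ be the solution obtained by replacing all $\xi_s$, $s\le v$, with independent copies. Quantities computed from $X'$ carry a prime.

\begin{lem}\label{prop}
(i) For $1\le a\le p$ and $t\ge s$, $\ E_s^*|Y_t-Y_t^{(s)}|^a\le C\pi_{t-s}^a|Y_s-Y_s^{(s)}|^a$.\\
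(ii) For $k\ge1$, $\ \|\Psi_{\theta_0}(Z_{v+k})-\Psi_{\theta_0}(Z'_{v+k})\|_p+\|Y_{v+k}-Y'_{v+k}\|_p\le Ck^{1/p-\ell}$.
\end{lem}
\begin{dem}
Let $u_0=1$ and $u_k=\sum_{j=1}^kb_ju_{k-j}$, and put $\bar b=\sum_j b_j<1$. If $i$ positive integers add up to $k$, one of them is at least $k/i$. Hence the $i$-fold convolution of $(b_j)$ at $k$ is at most $Ci^{\ell+1}\bar b^{\,i-1}k^{-\ell}$. Summing over $i$ gives
\begin{equation}\label{ren}
u_k\le C\pi_k .
\end{equation}
By the independence of $\xi_t$ from the past and Minkowski's inequality, $x_k=(E_s^*|Y_{s+k}-Y^{(s)}_{s+k}|^a)^{1/a}$ satisfies $x_k\le\sum_{j=1}^kb_jx_{k-j}$. So $x_k\le u_kx_0$, which is (i).

It follows that $\|\rho(Z_t,Z_t^{(s)})\|_p\le C\pi_{t-s}$. Let $t=v+k$ and let $F$ be a coordinate of $\Psi_{\theta_0}(Z_t)$. Then
\[
F-E[F\mid \xi_i,i>v]=\sum_{s\le v}\big(E[F\mid\xi_i,i\ge s]-E[F\mid\xi_i,i>s]\big)
\]
is a sum of martingale differences whose $L^p$ norms are at most $C\pi_{t-s}$. For martingale differences and $1\le p\le2$, the inequality of von Bahr and Esseen \cite{vBE} states that $E|\sum\Delta_s|^p\le2\sum E|\Delta_s|^p$. The sum therefore has norm at most $Ck^{1/p-\ell}$. The same holds for $F'$, which has the same conditional expectation. This bounds the first term in (ii), and the model equation bounds the second.
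\end{dem}

The next lemma is the main step.

\begin{lem}\label{key}
Let $|\psi(x,z)|\le\Lambda$ and $|\psi(x,z)-\psi(x,z')|\le\Lambda(1+|x|)\rho(z,z')$. Put $\psi_t=\psi(\xi_t,Z_t)$, $\mu=E[\chi_0\psi_0]/E\chi_0$ and $V_t=\chi_t(\psi_t-\mu)$. Then
\[
\|E[V_k\mid\F_0]\|_2^2\le Cw_k\quad(k\ge1),\qquad
\Big\|\max_{k\le n}\Big|\sum_{t=1}^kV_t\Big|\Big\|_2\le\sqrt n\ \varpi(\|\psi_0\|_2).
\]
Here $C$ and the function $\varpi$ depend on $\psi$ only through $\Lambda$, and $\varpi(x)\downarrow0$ as $x\downarrow0$.
\end{lem}
\begin{dem}
Fix $k$, and put $S^-=\sum_{1\le j<k}w_j|Y_{-j}|^\gamma$ and $S^+=\sum_{j\ge k}w_j|Y_{-j}|^\gamma$. Let $N=e^{-\lambda S^-}(\psi_0-\mu_k)$, where $\mu_k\in[-\Lambda,\Lambda]$ is chosen so that $EN=0$. Then
\[
N^*:=E[N\mid\F_{-k}]=\sum_{L\ge k}\Delta_L,\qquad
\Delta_L=E[N\mid\F_{-L}]-E[N\mid\F_{-L-1}]=E[N-N^{(-L)}\mid\F_{-L}].
\]

{\it Step 1: the increments.} The function $x\mapsto e^{-\lambda x^\gamma}$ is Lipschitz on $[0,\infty)$, and $(S^-)^{1/\gamma}$ is a norm. Hence
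\[
|N-N^{(-L)}|\le C(1+|\xi_0|)\rho(Z_0,Z_0^{(-L)})+C\Big(\sum_{j<k}w_j|Y_{-j}-Y_{-j}^{(-L)}|^\gamma\Big)^{1/\gamma}.
\]
By Lemma \ref{prop}(i) and Jensen's inequality, $|\Delta_L|\le Cm_LU_L$, where
\[
m_L=L^{-\ell}+\Big(\sum_{j<k}w_j\pi_{L-j}^\gamma\Big)^{1/\gamma},\qquad U_L=|Y_{-L}|+E\big[|Y_{-L}|\mid\F_{-L-1}\big].
\]
Note that $EU_L^p\le C$. Separating $j\le L/2$ from $j>L/2$ gives
\[
\sum_{j<k}w_j\pi_{L-j}^\gamma\le CL^{-\ell\gamma}+Cw_L(L-k+1)^{1-\ell\gamma}\1_{L<2k}.
\]
Put $T_L=w_L^{-1/\gamma}\ge1$ and $\omega_L=m_LT_L$. Then
\[
\omega_L\le CL^{1/\gamma-\ell}\log^3(L+2)+C(L-k+1)^{1/\gamma-\ell}\1_{L<2k}.
\]
We claim that
\begin{equation}\label{om}
\sum_{L\ge k}\omega_L^2T_L^{-p}\le Cw_k .
\end{equation}
If $\ell>3/2$, then $\gamma=1$, $\sum_L\omega_L^2\le C$ and $T_L^{-p}\le w_k$. If $\ell\le3/2$, then $1/\gamma-\ell=-1/2$, so the sum is at most $Ck^{-p/\gamma}\log^6(k+2)$, with $p/\gamma>1$. In both cases (\ref{om}) follows.

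{\it Step 2: small shocks.} Write $\Delta_L=\Delta_L^{\rm s}+\Delta_L^{\rm b}$, where
\[
\Delta_L^{\rm s}=\Delta_L\1_{U_L\le T_L}-E[\Delta_L\1_{U_L\le T_L}\mid\F_{-L-1}].
\]
These variables are orthogonal, and $E(\Delta_L^{\rm s})^2\le Cm_L^2T_L^{2-p}=C\omega_L^2T_L^{-p}$. By (\ref{om}), $E(\sum_L\Delta_L^{\rm s})^2\le Cw_k$.

{\it Step 3: large shocks.} Since $E[\Delta_L\mid\F_{-L-1}]=0$, we have $|\Delta_L^{\rm b}|\le C\omega_L\beta_L$ with
\[
\beta_L=T_L^{-1}\big(U_L\1_{U_L>T_L}+E[U_L\1_{U_L>T_L}\mid\F_{-L-1}]\big).
\]
We bound $\beta_L$ in two ways. In mean, $E\beta_L\le CT_L^{-p}$. Pathwise, the model equation and Jensen's inequality give $E[|Y_t|^\gamma\mid\F_{t-1}]\le C(1+\sum_{j\ge1}\pi_j|Y_{t-j}|^\gamma)$, so that
\[
\beta_L\le w_L\big(U_L^\gamma+E[U_L^\gamma\mid\F_{-L-1}]\big)\le Cw_L\Big(1+\sum_{j\ge0}\pi_j|Y_{-L-j}|^\gamma\Big).
\]
As $w$ is summable and $w*\pi\le Cw$, we get $\sum_{L\ge k}\beta_L\le C(1+S^+)$. By the Cauchy--Schwarz inequality,
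\[
e^{-2\lambda S^+}\Big(\sum_{L\ge k}|\Delta_L^{\rm b}|\Big)^2\le Ce^{-2\lambda S^+}(1+S^+)\sum_{L\ge k}\omega_L^2\beta_L\le C\sum_{L\ge k}\omega_L^2\beta_L .
\]
The right side has mean at most $Cw_k$, by (\ref{om}). Together with Step 2, this gives $\|e^{-\lambda S^+}N^*\|_2^2\le Cw_k$.

{\it Step 4: conclusion.} Since $S^+$ is $\F_{-k}$-measurable,
\[
E[V_0\mid\F_{-k}]=e^{-\lambda S^+}N^*+(\mu_k-\mu)E[\chi_0\mid\F_{-k}].
\]
The left side has mean zero, so $|\mu_k-\mu|\le\|e^{-\lambda S^+}N^*\|_2/E\chi_0$. The first assertion follows by stationarity.

For a centered, stationary, adapted sequence with partial sums $S_j$, Theorem 1 of Peligrad {\it et al.} \cite{PUW} states that
\[
\big\|\max_{j\le n}|S_j|\big\|_2\le C\sqrt n\Big(\|V_0\|_2+\sum_{j\le n}j^{-3/2}\|E[S_j\mid\F_0]\|_2\Big).
\]
The last sum is at most $C\sum_kk^{-1/2}\|E[V_k\mid\F_0]\|_2$, and $\|V_0\|_2\le C\|\psi_0\|_2$. We may thus take
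\[
\varpi(x)=Cx+C\sum_{k\ge1}k^{-1/2}\min(x,\sqrt{w_k}).
\]
This tends to $0$ with $x$, because $\sum_k\sqrt{w_k/k}<\infty$.
\end{dem}

\begin{lem}\label{pilot}
$\widetilde\eta\to\eta_0$ almost surely.
\end{lem}
\begin{dem}
We have $\rho(Z_t,Z_t^{[t-1]})=\sum_{i\ge0}(t+i)^{-\ell}|Y_{-i}|\to0$ a.s. Define $q_t$ like $\widehat q_t$, with $Z_t$ in place of $Z_t^{[t-1]}$. For fixed $R$, the function $\min\big(R,(x-f)^2/M^2+\log M^2\big)$ is bounded and Lipschitz in $(f,M^\kappa)$, uniformly in $x$, when $M$ is bounded away from $0$. The ergodic theorem in $C(\Theta)$ therefore gives
\[
\sup_{\theta\in\Theta}\Big|\frac1v\sum_{t\le v}\widehat q_t(\theta)\wedge R-E[q_0(\theta)\wedge R]\Big|\to0\quad\text{a.s.}
\]
Moreover $\widehat q_t(\theta_0)-q_t(\theta_0)=o(1)(1+\xi_t^2)$, so $v^{-1}\sum_{t\le v}\widehat q_t(\theta_0)\to Eq_0(\theta_0)<\infty$. Letting $R\to\infty$, we see that every limit point $\theta$ of $\widetilde\theta$ satisfies $Eq_0(\theta)\le Eq_0(\theta_0)$. But, with all functions evaluated at $Z_0$,
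\[
E[q_0(\theta)-q_0(\theta_0)\mid\F_{-1}]=\frac{(f_\theta-f_{\theta_0})^2}{h_\theta}+\frac{h_{\theta_0}}{h_\theta}-1-\log\frac{h_{\theta_0}}{h_\theta}.
\]
This is positive unless $\Psi_\theta=\Psi_{\theta_0}$, so Id gives $\theta=\theta_0$.

Each entry $\varphi$ of $\phi(e)$, $\phi(e)\phi(e)^\top$ or $\phi'(e)(1,e)$ is bounded and satisfies $|\varphi'(e)|\le C/(1+|e|)$. Hence $\varphi((x-f)/M)$ is also Lipschitz in $(f,M^\kappa)$, uniformly in $x$. The same uniform ergodic argument gives $\widetilde c\to c_0$ and $\widetilde B\to B_0$.
\end{dem}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\noindent{\bf Proof of Theorem \ref{T1}.}
Put $s_t(\eta)=s(\eta;X_t,Z_t^{[v]})$ and $s_t^0=s(\eta_0;X_t,Z_t)$. The variables $\chi_ts_t^0$ are bounded, stationary, ergodic martingale differences with covariance $\Gamma$. Let $N_k=\sum_{t=1}^k\chi_ts_t^0$. By \cite[Theorem 23.1]{Bi}, $n^{-1/2}N_{[n\tau]}$ converges to a Brownian motion with covariance $\Gamma$.

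{\it Step 1: regularity of the score.} The function $s$ is bounded for $\eta\in\mathcal E$. If $x=f_{\theta_0}(z)+M_{\theta_0}(z)u$ and $x'=f_{\theta_0}(z')+M_{\theta_0}(z')u$, then for all sequences $y,y'$,
\begin{equation}\label{lip}
\sup_{\eta\in\mathcal E}\|s(\eta;x,y)-s(\eta;x',y')\|\le C(1+|u|)\big(\|\Psi_{\theta_0}(z)-\Psi_{\theta_0}(z')\|+\rho(y,y')\big).
\end{equation}
Indeed, the first factor of $s$ equals $\partial\Psi_\theta/(\kappa M_\theta^\kappa+\lambda\|\partial\Psi_\theta\|)$, which is Lipschitz in $(\partial\Psi_\theta,M_\theta^\kappa)$. For $e=(f_{\theta_0}+M_{\theta_0}u-f_\theta)/M_\theta$, the derivatives of $\phi(e)$ with respect to $f_{\theta_0},M_{\theta_0}^\kappa,f_\theta,M_\theta^\kappa$ are at most $C(1+|u|)$, because $(1+|e|)\phi'(e)$ is bounded.

By (\ref{lip}), Lemma \ref{key} applies to the coordinates of $s_t(\eta)-s_t^0$, with a constant $\Lambda$ free of $\eta$ and $v$. By continuity and dominated convergence,
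\begin{equation}\label{small}
E\sup_{\|\eta-\eta_0\|\le\epsilon}\|s_0(\eta)-s_0^0\|^2\to0\qquad(\epsilon\to0,\ v\to\infty).
\end{equation}

{\it Step 2: decoupling from $\widetilde\eta$.} For $t>2v$, both $\widehat\chi_t$ and $Z_t^{[v]}$ involve only times after $v$. H\"older's inequality gives $E\big||Y_s|^\gamma-|Y'_s|^\gamma\big|\le C\|Y_s-Y_s'\|_p$. Since $(w_j)$ and $(j^{-\ell})$ are summable, (\ref{lip}) and Lemma \ref{prop}(ii) yield
\begin{equation}\label{dec}
E\sum_{t=2v+1}^n\Big(|\widehat\chi_t-\widehat\chi'_t|+\sup_{\eta\in\mathcal E}\|s_t(\eta)-s_t'(\eta)\|\Big)\le C\sum_{k\le n}k^{1/p-\ell}=o(\sqrt n).
\end{equation}

{\it Step 3: martingale approximation.} In this step, sums run over $2v<t\le k$, and remainders are uniform in $k\le n$. Let $\mu(\eta)=E[\chi_0s_0(\eta)]/E\chi_0$ and $\widetilde\mu=\mu(\widetilde\eta)$. Recall that $E[\chi_0s_0^0]=0$. The process $X'$ is stationary and independent of $\widetilde\eta$. We apply Lemma \ref{key} conditionally on $\widetilde\eta$ and use (\ref{small}) and Lemma \ref{pilot}. This gives
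\begin{equation}\label{app}
\sum_t\chi'_t\big(s'_t(\widetilde\eta)-\widetilde\mu\big)=\sum_t\chi_t's_t^{0\prime}+o_P(\sqrt n).
\end{equation}
In particular, the left side is $O_P(\sqrt n)$. The ratio
\[
\widehat\chi'_t/\chi'_t=\exp\Big(\lambda\sum_{s\le v}w_{t-s}|Y'_s|^\gamma\Big)\ge1
\]
is nonincreasing in $t$, and its value at $t=2v+1$ is $1+o_P(1)$. By summation by parts, we may replace $\chi'_t$ with $\widehat\chi'_t$ on the left of (\ref{app}). By (\ref{dec}), we may then remove the primes on the left.

On the right, the variables $\chi'_ts_t^{0\prime}-\chi_ts_t^0$ are bounded martingale differences. Their $L^2$ norms tend to $0$ uniformly in $t>2v$, by (\ref{lip}) and Lemma \ref{prop}(ii). Doob's inequality and $N_{2v}=O_P(\sqrt v)$ now give
\[
\sum_t\widehat\chi_t(\widetilde s_t-\widetilde\mu)=N_k+o_P(\sqrt n).
\]
Next, $E|\widehat\chi_t-\chi_t|\to0$ uniformly in $t>2v$. So $\sum_t\widehat\chi_t=kE\chi_0+o_P(n)$ by the ergodic theorem. Subtracting $\widetilde\mu$ from all the $\widetilde s_t$ does not change $C_k$. Therefore
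\begin{equation}\label{exp}
C_k=N_k-\frac kn N_n+o_P(\sqrt n).
\end{equation}
Finally, (\ref{small}) and Lemma \ref{pilot} give $n^{-1}\sum_t\|\widehat\chi_t\widetilde s_t-\chi_ts_t^0\|\to0$ in probability, whence $\widehat\Gamma\to\Gamma$. The first term of $\widetilde Q_n$ thus has the stated limit.

{\it Step 4: the term $D_n$.} Let $\zeta=(\zeta_j)_{j\ge0}$ be iid standard Gaussian variables, independent of everything else. Put $G_t=\exp({\rm i}\sum_{j\ge0}2^{-j}\zeta_jY_{t-j})$, and define $\widehat G_t$ in the same way from $\widehat Y$. Then
\begin{equation}\label{Dn}
D_n=\frac1n\sum_{k=1}^nE_\zeta\Big|\frac1n\sum_{t=1}^na_{kt}\widehat G_t\Big|^2 .
\end{equation}
We have $E|G_t-\widehat G_t|\le C2^{-t}$. Given $\zeta$, $G'_{v+k}$ is independent of $G_v$. So Lemma \ref{prop}(ii) gives
\[
E_\zeta|{\rm Cov}(G_v,G_{v+k}\mid\zeta)|\le2E|G_{v+k}-G'_{v+k}|\le Ck^{-1/2}.
\]
Since $\sum_ta_{kt}=0$, it follows that $ED_n\le Cn^{-1/2}$. Hence $nD_n^3=o_P(1)$.\fin

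\noindent{\bf Proof of Theorem \ref{T2}.}
(i) Let $t_j=[n\tau_j]$, and let $Y^j$ come from the stationary solution for $\theta_j$ driven by the same innovations. Suppose that $E|Y_t|\le C$ for $t\le t_{j-1}$. Within regime $j$, the numbers $x_i=E|Y_{t_{j-1}+i}-Y^j_{t_{j-1}+i}|$ satisfy
\[
x_i\le\sum_{l=1}^{i-1}b_lx_{i-l}+Ci^{1-\ell},
\]
with the coefficients $b_l$ of $\theta_j$. By (\ref{ren}), $x_i\le C\sum_{l=0}^{i-1}\pi_l(i-l)^{1-\ell}$. This bound is free of $n$ and tends to $0$ as $i\to\infty$. By induction on $j$, it holds in every regime.

Let $\Phi(x,\zeta)=E[\exp({\rm i}\sum_l2^{-l}\zeta_lY^j_{-l})\mid\zeta]$ for $x\in(\tau_{j-1},\tau_j]$. By (\ref{Dn}), the ergodic theorem and bounded convergence,
\[
D_n\to D=\int_0^1E_\zeta\Big|\int_0^\tau\Phi(x,\zeta)\,dx-\tau\int_0^1\Phi(x,\zeta)\,dx\Big|^2d\tau\quad\text{in probability.}
\]
Suppose that $D=0$. Then the functions $\Phi(\tau_j,\cdot)$, $1\le j\le K$, agree for almost every $\zeta$. They are Lipschitz for the norm $\sum_l2^{-l}|\zeta_l|$, and the law of $\zeta$ charges every ball of this norm. So they agree everywhere, and the processes $Y^j$ have the same law.

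The conditional law of $Y_0^j$ given its past determines $\Psi_{\theta_j}$ at that past: through its mean and variance if $\kappa=1$, and through its mean if $\kappa=2$. By Id, all the $\theta_j$ are equal, a contradiction. Hence $D>0$, and $\widetilde Q_n\ge nD_n^3\to\infty$.

\smallskip
(ii) Put $l(x)=-\big(g'(x)/g(x),\ 1+xg'(x)/g(x)\big)^\top$ and $l_t=\delta^\top A_{\theta_0}(Z_t)l(\xi_t)$. For $t>[n\tau^*]$, let $(1+x_{nt})^2$, with $x_{nt}>-1$, be the ratio of the conditional densities of $X_t$ given $Z_t$ under $\theta_0+\delta/\sqrt n$ and under $\theta_0$. The log-likelihood ratio of $(X_t)_{t\le n}$ is $\mathcal L_n=2\sum_t\log(1+x_{nt})$.

Under R, the map $(f,M)\mapsto M^{-1/2}g^{1/2}((\cdot-f)/M)$ is continuously differentiable into $L^2(\R)$, with score $l((\cdot-f)/M)/M$. Dominated convergence, with the envelope in R, shows that under $H_0$
\[
E\big(x_{nt}-l_t/(2\sqrt n)\big)^2=o(1/n).
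\]
Also $E[x_{nt}\mid\F_{t-1}]=-\frac12E[x_{nt}^2\mid\F_{t-1}]$, since $g>0$. Put $\sigma^2=(1-\tau^*)El_0^2$. Then $\max_t|x_{nt}|\to0$, and by the ergodic theorem both $\sum_t x_{nt}^2$ and $\sum_t E[x_{nt}^2\mid\F_{t-1}]$ tend to $\sigma^2/4$, all in probability. Expanding the logarithm gives
\[
\mathcal L_n=n^{-1/2}\sum_{t>[n\tau^*]}l_t-\sigma^2/2+o_P(1).
\]
Hence the alternatives are contiguous to $H_0$. So (\ref{exp}), $\widehat\Gamma\to\Gamma$ and $nD_n^3\to0$ remain true under $H_1^{(loc)}$.

Integration by parts gives $E[\phi(\xi_0)l(\xi_0)^\top]=J$. Under $H_0$, the process $n^{-1/2}N_{[n\tau]}$ and $\mathcal L_n$ are therefore jointly asymptotically Gaussian, with covariance $(\tau-\tau^*)_+H\delta$. By Le Cam's third lemma, this function is added to the limit of $n^{-1/2}N_{[n\tau]}$ under $H_1^{(loc)}$. The result follows from (\ref{exp}), since $(\tau-\tau^*)_+-\tau(1-\tau^*)=-(\tau\wedge\tau^*-\tau\tau^*)$.\fin

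\noindent{\bf Proof of Theorem \ref{T3}.}
We show that a slight modification of large unobserved shocks can imitate any change of size $n^{-1/2}$.

{\it Step 1: conditioning on the past.} For $a\in[1,\infty)^n$, let $K_a$ be the law of $(X_1,\ldots,X_n)$ when $h_t=a_t+b\sum_{j<t}j^{-\ell}X_{t-j}^2$. As a function of the logarithm of the scale, the Student log-density has a centered first derivative and a bounded second derivative. So the Kullback--Leibler divergence between the laws of $\sqrt h\,\xi_0$ and $\sqrt{h'}\,\xi_0$ is at most $C(h-h')^2$ for $h,h'\ge1$. The chain rule and Pinsker's inequality give
\begin{equation}\label{tv}
\dtv(K_a,K_{a'})\le C\|a-a'\|,
\end{equation}
with the Euclidean norm. Put $a^\vartheta_t=2+\vartheta(t/n)/\sqrt n$ and $R_t=b\sum_{i\le0}(t-i)^{-\ell}X_i^2$. Then $P_n^\vartheta=E\,K_{a^\vartheta+R}$ for large $n$.

{\it Step 2: one direction.} Fix $s>0$ and $x\in\R$, and let $k_s(\tau)=(s+\tau)^{-\ell}$. We prove that, for every $\vartheta$,
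\begin{equation}\label{one}
\dtv(P_n^{\vartheta+xk_s},P_n^\vartheta)\to0 .
\end{equation}
Choose $\beta$ with $\ell-1/2<\beta<2/\nu$, and put $m=[n/\log n]$. Let $\sigma$ be the first time $i$ with $-[sn]-m\le i<-[sn]$ and $\xi_i^2>n^\beta$. Since $P(\xi_0^2>n^\beta)\asymp n^{-\beta\nu/2}$, such a time exists with probability tending to $1$. We work on this event.

Set $\Gamma_\sigma=1$ and $\Gamma_i=b\,\xi_i^2\sum_{l=\sigma}^{i-1}(i-l)^{-\ell}\Gamma_l$ for $i>\sigma$. When the other innovations are fixed, $X_i^2$ is an affine function of $\xi_\sigma^2$, with slope $h_\sigma\Gamma_i$. As $\sigma$ is a stopping time, (\ref{ren}) with $b_j=bj^{-\ell}$ gives $E[\Gamma_i\mid\sigma]\le C\pi_{i-\sigma}$. Put
\[
\Xi=\sum_{i=\sigma}^{\sigma+m}\Gamma_i\ge1,\qquad y=\frac{x\,n^{\ell-1/2}}{b\,h_\sigma\,\Xi}.
\]
Then $|y|\le Cn^{\ell-1/2}=o(n^\beta)$. Let $R^\sharp$ be the vector $R$ recomputed with $\xi_\sigma^2+y$ in place of $\xi_\sigma^2$, and let $R^\sharp=R$ if $\sigma$ does not exist.

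Condition on $\sigma$ and on all the other innovations. Then $y$ is fixed, and $\xi_\sigma^2$ has a decreasing density on $(n^\beta,\infty)$ that is bounded by $Cn^{-\beta}$. A translation by $y$ moves this law by at most $C|y|n^{-\beta}$ in total variation. Hence
\begin{equation}\label{sh}
\dtv(E\,K_{a^\vartheta+R^\sharp},P_n^\vartheta)\to0 .
\end{equation}

On the other hand, $((t-i)/n)^{-\ell}=k_s(t/n)+o(1)$ uniformly in $1\le t\le n$ and $\sigma\le i\le\sigma+m$. Therefore
\[
R_t^\sharp-R_t=y\,b\,h_\sigma\sum_{i=\sigma}^0(t-i)^{-\ell}\Gamma_i=\frac x{\sqrt n}\big(k_s(t/n)+o(1)+\epsilon_t\big),\qquad
\epsilon_t=\frac{n^\ell}{\Xi}\sum_{i=\sigma+m+1}^0(t-i)^{-\ell}\Gamma_i .
\]
The sequence $(\epsilon_t)$ is nonnegative and nonincreasing. Since $\pi*\pi\le C\pi$ and $|\sigma|\ge sn$, we have $E[\epsilon_1\mid\sigma]\le C$. For fixed $\tau\in(0,1)$,
\[
E[\epsilon_{[\tau n]}\mid\sigma]\le C\tau^{-\ell}\sum_{j>m}\pi_j\to0 .
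\]
Now $n^{-1}\sum_t\epsilon_t^2\le\tau\epsilon_1^2+\epsilon_{[\tau n]}^2$, and $\tau$ is arbitrary. So $n^{-1}\sum_t\epsilon_t^2\to0$ in probability. This means that
\[
\big\|(a^\vartheta+R^\sharp)-(a^{\vartheta+xk_s}+R)\big\|\to0\quad\text{in probability.}
\]
By (\ref{tv}) and bounded convergence, $\dtv(E\,K_{a^\vartheta+R^\sharp},P_n^{\vartheta+xk_s})\to0$. With (\ref{sh}), this proves (\ref{one}).

{\it Step 3: all directions.} By (\ref{one}) and the triangle inequality, $\dtv(P_n^{\vartheta'},P_n^0)\to0$ for every $\vartheta'$ in the linear span of $\{k_s:s>0\}$. This span is dense in $L^2[0,1]$. Indeed, if $\int_0^1\varphi(\tau)(s+\tau)^{-\ell}d\tau=0$ for all $s>1$, an expansion in powers of $1/s$ shows that all moments of $\varphi$ vanish. Finally, (\ref{tv}) gives
\[
\limsup_{n\to\infty}\dtv(P_n^\vartheta,P_n^{\vartheta'})\le C\|\vartheta-\vartheta'\|_{L^2[0,1]},
\]
and the right side can be made arbitrarily small.\fin

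\end{document}
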